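# Local routing on Gabriel triangulations: ratio 9/5 deterministically and the optimal √2 with randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonichon, Bose, Carmi, Kostitsyna, Lubiw and Verdonschot gave a local routing algorithm for Gabriel triangulations with routing ratio $1+\sqrt2\approx2.414$. We give a deterministic algorithm with ratio at most $9/5$, and a randomized algorithm with expected ratio $\sqrt2$, which is optimal. We also prove that their width $120^\circ$ for plane angle-monotone graphs is optimal, answering their first open question, and we speed up their recognition algorithm.

## 1. Introduction

A *triangulation* covers the convex hull of its finite vertex set. It is *Gabriel* if it has no obtuse angle.

A *1-local* routing algorithm knows the coordinates of the target $t$, of the current vertex and of its neighbours. These determine the incident triangles. The algorithm may also carry information in a header. Its *routing ratio* is the supremum, over triangulations and pairs $s,t$, of the route length divided by $|st|$. For a randomized algorithm we use the expected length on each fixed input.

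A path has *width* $\gamma<180^\circ$ if its edge vectors lie in a closed wedge of angle $\gamma$. A geometric graph is *angle-monotone with width $\gamma$* if every two vertices are joined by such a path.

### Previous results

Bonichon et al. [1] proved the following.

- Gabriel triangulations admit deterministic 1-local routing with ratio $1+\sqrt2$. For triangulations with maximum angle $\alpha<120^\circ$, their algorithm has ratio $(\sin\alpha+\sin\frac\alpha2)/\sin\frac{3\alpha}2$.
- On Gabriel triangulations, every deterministic algorithm that sees a bounded number of hops has ratio at least $1.4966$.
- Every point set has a plane angle-monotone graph of width $120^\circ$. They asked for the least such width.
- Angle-monotone graphs with $n$ vertices and $m$ edges can be recognized in time $O(nm^2)$ for width $90^\circ$, and $O(n^2m^2)$ for general width.

I know of no later improvement of these routing or recognition bounds. The best ratio I know for the larger class of Delaunay triangulations is $3.56$ [4]. The routing algorithm of Lubiw and Mondal [5] works on specially constructed non-planar graphs.

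Paths of length at most $|st|/\cos\frac\alpha2$ are known to exist when all angles are at most $\alpha$. This is due to Dehkordi, Frati and Gudmundsson [2] in the Gabriel case and to Lubiw and O'Rourke [3] in general. Their constructions are not local.

For the width question, Bakhshesh and Farshi [6] gave a lower bound of about $98.2^\circ$. (This value is quoted from memory and is not used below.)

### New results

**Theorem 1.** Gabriel triangulations admit a deterministic 1-local routing algorithm with routing ratio at most $9/5$. Its header contains only $t$.

**Theorem 2.** Let $60^\circ\le\alpha<180^\circ$. Triangulations with maximum angle at most $\alpha$ admit a randomized 1-local routing algorithm with routing ratio $1/\cos\frac\alpha2$. Its header contains only $s$ and $t$. No algorithm has a smaller ratio. On Gabriel triangulations the ratio is $\sqrt2$, and every run reaches $t$ without repeating a vertex.

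**Theorem 3.** Every deterministic 1-local algorithm on Gabriel triangulations has routing ratio greater than $1.559$, even with unlimited memory.

**Theorem 4.** For $N\ge4$, no plane graph on the vertices of a regular $3N$-gon is angle-monotone with width less than $120^\circ-360^\circ/N$. Hence the least width achievable by a plane graph on every point set is exactly $120^\circ$.

**Theorem 5.** Let $\omega>2$ be such that $n\times n$ matrices can be multiplied in time $O(n^\omega)$; for example, $\omega=2.38$. For every $\gamma<180^\circ$, angle-monotone graphs of width $\gamma$ can be recognized in time $O(mn^{\omega-1})$.

Thus the randomized routing ratio and the plane width are determined exactly. The optimal deterministic 1-local ratio remains open, but its range shrinks from $[1.4966,\,2.415]$ to $[1.559,\,1.8]$.

## 2. Preliminaries

Let $D(p,q)=\{z:(z-p)\cdot(z-q)\le0\}$ be the closed disc with diameter $pq$. For a unit vector $e$ and $L>0$,
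$$p+Le\in D(p,q)\iff L\le(q-p)\cdot e.\tag{1}$$

We use the standard *Gabriel property* [1]: if $pq$ is an edge of a Gabriel triangulation, no vertex lies in the interior of $D(p,q)$. We write the coordinates of a point $q$ as $(q_1,q_2)$.

**Lemma 6.** Let $pq$ be an edge of a Gabriel triangulation.

(a) Let $e$ be a unit vector with $(q-p)\cdot e>0$. If $q'$ is a neighbour of $p$ and $q'-p$ lies in the cone spanned by $q-p$ and $e$, then $(q'-p)\cdot e\ge(q-p)\cdot e$.

(b) Every vertex $t\ne p$ in $D(p,q)$ is a neighbour of $p$.

*Proof.* (a) Let $\bar q$ be the projection of $q$ onto the ray from $p$ in direction $e$. If the inequality fails, then $q'$ lies in the triangle $pq\bar q$ and is not one of its corners. This triangle is inscribed in $D(p,q)$, so $q'$ is interior to that disc, a contradiction.

(b) Suppose not, and take $p=(0,0)$ and $t=(r,0)$ with $r>0$. By (1), $q_1\ge r$. By (a), an edge from $p$ along the positive horizontal axis would contain $t$, so there is no such edge.

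We may assume $q_2<0$. Replace $q$ by the last neighbour of $p$ met when turning counterclockwise from $pq$ to the axis. By (a), we still have $q_1\ge r$. There is now a triangle $pqb$ with $b_2>0$ that contains an initial part of $pt$. It does not contain $t$, so $b_1<r$. Hence $(b-t)\cdot(q-t)<0$, contradicting the Gabriel property of $bq$. ∎

## 3. Deterministic routing: proof of Theorem 1

As in earlier work on local routing, such as [7], we charge each edge to a drop in a potential. Our potential is $\frac95|pt|$, discounted when the disc of an edge at $p$ comes close to $t$.

### 3.1 The potential and the algorithm

Put
$$c=1.8,\qquad \kappa=\sqrt{2.3},\qquad g(\ell)=\ell+\kappa\sqrt{1-\ell^2}.$$
The function $g$ is concave, and $g(\frac12)>c>g(1)$. The solution of $g(\ell)=c$ in $[\frac12,1]$ is
$$\ell_0=\frac{3.6+\sqrt{0.552}}{6.6}\in(0.658,\ 0.6581).$$
Thus $g\ge c$ on $[\frac12,\ell_0]$, and $g$ is strictly decreasing on $[\ell_0,1]$.

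Fix the target $t$. Let $p\ne t$ be a vertex and put $r=|pt|$. Call a point $z$ of the plane *admissible for $p$* if $r/2\le|pz|\le r$. For such $z$ define
$$\Psi(p,z)=|pz|+\max\left\{c|zt|,\ \kappa\sqrt{r^2-|pz|^2}\right\}.$$
Equivalently, $\Psi(p,z)$ is the larger of $|pz|+c|zt|$ and $r\,g(|pz|/r)$.

For an edge $pq$ define
$$\Phi(p,q)=\min\Big(\{cr\}\cup\{\Psi(p,z): z\in D(p,q)\text{ admissible for }p\}\Big).$$
The minimum exists by compactness, and computing it is a semialgebraic problem of constant size. Set $\Phi(t,q)=0$. Let $\Phi(p)$ be the minimum of $\Phi(p,q)$ over the neighbours $q$ of $p$. Then $|pt|\le\Phi(p)\le c|pt|$.

> **Algorithm.** At $p\neq t$, consider all ordered pairs $(a,b)$ such that $pab$ is a triangle of the triangulation. Choose one that minimizes $|pa|+\Phi(a,b)$, and move to $a$.

**Proposition 7.** For every vertex $p\ne t$, some triangle $pab$ satisfies $|pa|+\Phi(a,b)\le\Phi(p)$.

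This implies Theorem 1. Each move from $p$ to $a$ satisfies $\Phi(a)\le\Phi(p)-|pa|$. So no vertex repeats, the route ends at $t$, and its length is at most $\Phi(s)\le c|st|$.

To prove the proposition, put $M=\Phi(p)$. Since $\Phi(q,\cdot)\le c|qt|$, we are done unless
$$|pq|+c|qt|>M\quad\text{for every neighbour }q\text{ of }p.\tag{2}$$
Assume (2). In particular, $t$ is not a neighbour of $p$.

### 3.2 The case $M<cr$

Choose a neighbour $q$ and an admissible $z\in D(p,q)$ with $\Psi(p,z)=M$. Put $u=|pz|$. Since $r\,g(u/r)<cr$, we have $u>\ell_0r$. By Lemma 6(b), $z\ne t$.

Scale so that $|zt|=1$, and choose coordinates with
$$p=(0,0),\qquad z=(u,0),\qquad t=(u+w,\,y),\qquad y\ge0.$$
Then $w^2+y^2=1$ and $r^2-u^2=1+2uw$.

**Step 1: the position of $z$.** We claim that
$$\kappa^2(1+2uw)\le c^2,\qquad\text{and hence}\qquad M=u+c.\tag{3}$$
Otherwise $u<r$ and $u+c<r\,g(u/r)=M$, so $z\ne q$ by (2). Move $z$ slightly towards $q$. It stays in $D(p,q)$ and remains admissible. The distance $|pz|$ strictly increases, because $(q-z)\cdot(z-p)\ge0$. So $\Psi$ decreases, contradicting minimality.

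Next, $w\ge0$. If $w<0$, moving $z$ slightly towards $p$ decreases both $|pz|$ and $|zt|$. The point stays admissible and in the disc. The maximum in the definition of $\Psi$ remains $c|zt|$, because $1+2uw<1$ and $\kappa<c$. Again $\Psi$ would decrease.

By (3), $uw\le0.94/4.6<0.205$. Also, $u+c<cr<cu/\ell_0$ gives $1/u<1/\ell_0-1/c<0.965$. Therefore
$$uw<0.205,\qquad 0\le w<0.2,\qquad y>0.9797.\tag{4}$$

**Step 2: the choice of triangle.** No neighbour $b$ of $p$ has both $b_1\ge u$ and $b_2>0$. To see this, suppose that $b$ does. For small $\varepsilon>0$, the point $z_\varepsilon=(u+\varepsilon^2)(\cos\varepsilon,\sin\varepsilon)$ lies in $D(p,b)$ by (1), and it is admissible because $u<r$. We have $|pz_\varepsilon|>u$ and $|z_\varepsilon t|=1-uy\varepsilon+O(\varepsilon^2)$. So both $r\,g(|pz_\varepsilon|/r)$ and $|pz_\varepsilon|+c|z_\varepsilon t|$ are less than $M$, a contradiction.

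By (1), $q_1\ge u$, and therefore $q_2\le0$. By convexity of the hull, the angle from $pq$ to $pt$ is covered by triangles at $p$. Turn counterclockwise from $pq$, and replace $q$ by the last neighbour met on or below the horizontal axis. Lemma 6(a) preserves $q_1\ge u$.

We obtain a triangle $pqb$ with $b_2>0$. Its angle at $p$ is at most $90^\circ$, so $b_1\ge0$. By the first paragraph of this step, $b_1<u$. In summary,
$$q_1\ge u,\quad q_2\le0,\qquad b=(u-h,\,v),\quad 0<h\le u,\quad v>0.\tag{5}$$
Since $|pb|\le u-h+v$ and $M=u+c$, it suffices to prove
$$\Phi(b,q)\le c+h-v.\tag{6}$$
Put $\rho=|bt|$, so that $\rho^2=1+h^2+2hw-2yv+v^2$.

**Step 3: proof of (6) when $v\le3.2hw$.** By (4), $v\le0.64h$ and $v\le0.656$. Hence
$$A:=2c^2y-2c-(c^2-1)v>1.2,\qquad A':=2\kappa^2y-2c-(\kappa^2-1)v>0.05.$$

Suppose first that $h\le0.65$. We have
$$(c+h-v)^2-c^2\rho^2=h\big[2c-2c^2w-(c^2-1)h-2v\big]+vA.$$
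The bracket is at least $3.6-1.296-1.456-0.832>0$. Thus $\Phi(b,q)\le c\rho\le c+h-v$.

Now suppose that $h>0.65$. The point $z'=(u,v)$ lies in $D(b,q)$ by (1) and (5). It is admissible for $b$, since $|bz'|=h$ and
$$h^2\le\rho^2\le1+0.4h+h^2\le4h^2.$$
Using (3) and $h\le u$, we get
$$(c-v)^2-c^2|z't|^2=vA\ge0,$$
$$(c-v)^2-\kappa^2(\rho^2-h^2)=\big[c^2-\kappa^2(1+2hw)\big]+vA'\ge0.$$
So $\Psi(b,z')\le h+(c-v)$, which gives (6).

**Step 4: proof of (6) when $v>3.2hw$.** The vectors $e=(y,-w)$ and $t-z=(w,y)$ are orthonormal. In this basis, $t-b$ has coordinates
$$L=hy+vw>0,\qquad H=w(h+w)+y(y-v)=1+hw-vy.$$

We claim that $H\ge0$. If $H<0$, then $v>y$. So $b-t$ has negative first coordinate and positive second coordinate, and (5) gives
$$(b-t)\cdot(q-t)=H+(b-t)\cdot(q-z)<0.$$
This contradicts the Gabriel property of $bq$.

By (5), $(q-b)\cdot e\ge(z-b)\cdot e=L$. So $z'=b+Le$ lies in $D(b,q)$. Also $|z't|=H$ and $\rho^2=L^2+H^2$.

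If $L\ge\rho/2$, then $z'$ is admissible for $b$ and $\Psi(b,z')=L+cH$. If $L<\rho/2$, then $\rho-H=L^2/(\rho+H)\le L/2$, so $c\rho\le L+cH$. In either case $\Phi(b,q)\le L+cH$. Finally, by (4),
$$L+cH-(c+h-v)=h(y-1+cw)-v(cy-w-1)\le1.8hw-0.5625v<0.$$
This proves (6) and finishes the case $M<cr$.

### 3.3 The case $M=cr$

Scale so that $r=1$, and let $pab$ be a triangle containing an initial part of $pt$. By (2), no neighbour of $p$ lies on the segment $pt$. Hence $pt$ crosses the interior of the edge $ab$. Put
$$\varphi_a=\angle tpa,\quad \varphi_b=\angle tpb,\quad \psi_a=\angle pta,\quad\psi_b=\angle ptb,\quad \psi=\psi_a+\psi_b=\angle atb.$$
All these angles are positive, and $\varphi_a+\varphi_b\le90^\circ$. The Gabriel property of $ab$ gives $\psi\le90^\circ$.

**Step 1: the distances $|at|$ and $|bt|$ are comparable.** Since $M=c$, no point $z\in D(p,a)\cup D(p,b)$ satisfies
$$\ell_0<|pz|\le1\quad\text{and}\quad |pz|+c|zt|<c.\tag{7}$$
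If $|pz|=L$ and $\angle tpz=\varphi$, then
$$(c-L)^2-c^2|zt|^2=(c^2-1)L\,\big(R(\varphi)-L\big),\qquad R(\varphi)=\frac{2c(c\cos\varphi-1)}{c^2-1}<c.$$
Thus (2) gives $|pa|>R(\varphi_a)$. If $R(\varphi_a)>\ell_0$, a point of $pa$ at distance slightly more than $\ell_0$ from $p$ would satisfy (7). Hence $R(\varphi_a)\le\ell_0$. This yields $\cos\varphi_a<0.7831$, and so
$$|at|\ge\sin\varphi_a>0.6218,\qquad \cos\varphi_b\ge\sin\varphi_a>0.6218.$$

If $|bt|>1$, then $|pb|>2\cos\varphi_b$, so $|pb|\cos\varphi_b>0.7$. By (1), the point of $pt$ at distance $0.7$ from $p$ then lies in $D(p,b)$, and it satisfies (7). Hence $|bt|\le1$. The same arguments apply with $a$ and $b$ exchanged, so
$$|bt|\le1.61\,|at|,\qquad |at|\le1.61\,|bt|.\tag{8}$$

**Step 2: the discount that is needed.** Define
$$G(\psi)=\min\left\{c,\ c\cos\tfrac\psi2+(c-\sqrt2)\sin\tfrac\psi2\right\},$$
and write $G=G(\psi)$. We claim that
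$$\min\{|pa|+G|at|,\ |pb|+G|bt|\}\le c.\tag{9}$$

In this step angles are in radians. For $0<x<\pi$, put
$$\eta(x)=\arg(ce^{ix}-G)\in(0,\pi),\qquad K(x)=\eta(x)+\arcsin\frac{\sin\eta(x)}c.$$
The derivatives
$$\frac{d\eta}{dx}=\frac12+\frac{c^2-G^2}{2|ce^{ix}-G|^2},\qquad \frac{dK}{d\eta}=1+\frac{\cos\eta}{\sqrt{c^2-1+\cos^2\eta}}$$
are positive and non-increasing. So $K$ is concave.

Let $pzt$ be a triangle with angle $\varphi$ at $p$ and angle $x$ at $t$, and write $\eta=\eta(x)$. By the law of sines,
$$
\begin{aligned}
|pz|+G|zt|>c
&\iff \sin x>c\sin(x+\varphi)-G\sin\varphi\\
&\iff (\sin\eta)/c>\sin(\varphi+\eta)\\
&\iff \varphi>\pi-K(x).
\end{aligned}
$$
The second equivalence follows on dividing by $|ce^{ix}-G|$. The third uses $\arcsin((\sin\eta)/c)<\varphi+\eta<2\pi$.

If (9) fails, then by concavity
$$\tfrac\pi2\ge\varphi_a+\varphi_b>2\pi-K(\psi_a)-K(\psi_b)\ge2\pi-2K(\psi/2).$$
So the equivalent inequalities hold for $\varphi=\pi/4$ and $x=\psi/2$. For these values they say that $G>c\cos\frac\psi2+(c-\sqrt2)\sin\frac\psi2$, a contradiction. This proves (9).

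**Step 3: the discount is available.** By (9) and symmetry, it remains to prove
$$\Phi(a,b)\le G(\psi)\,|at|.\tag{10}$$

By (2) and (9), $G(\psi)<c$. The function $c\cos\frac\psi2+(c-\sqrt2)\sin\frac\psi2$ is concave on $[0^\circ,90^\circ]$. It equals $c$ at $0^\circ$ and exceeds $1.8002$ at $48.3^\circ$. Hence $\psi>48.3^\circ$. Moreover, $G$ is non-increasing on $[48.3^\circ,90^\circ]$.

Rescale and choose coordinates so that $a=(0,0)$, $t=(1,0)$ and $b=t+|bt|(-\cos\psi,\sin\psi)$. Consider $z=L(\cos\varphi,\sin\varphi)$ with $\frac12\le L\le1$. By (1), $z\in D(a,b)$ exactly when $L\le\cos\varphi-|bt|\cos(\psi+\varphi)$.

Suppose that $\psi\in[\psi_1,\psi_2]$ and $0\le\varphi\le90^\circ-\psi_1$. By (8), $z\in D(a,b)$ provided that
$$L\le B:=\cos\varphi-1.61\cos(\psi_1+\varphi).$$
Moreover, $\Psi(a,z)=\max\{C,g(L)\}$, where $C:=L+c\sqrt{1+L^2-2L\cos\varphi}$.

The following six choices cover $[48.3^\circ,90^\circ]$.

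| $[\psi_1,\psi_2]$ | $\varphi$ | $L$ | $B\ge$ | $C\le$ | $g(L)\le$ | $G(\psi_2)\ge$ |
|---|---|---|---|---|---|---|
| [48.3°, 50°] | 37.6° | 0.675 | 0.677 | 1.7934 | 1.7940 | 1.7943 |
| [50°, 52.9°] | 36.3° | 0.70 | 0.702 | 1.7826 | 1.7831 | 1.7834 |
| [52.9°, 58°] | 34° | 0.74 | 0.741 | 1.7593 | 1.7601 | 1.7613 |
| [58°, 67°] | 30° | 0.80 | 0.809 | 1.7079 | 1.7100 | 1.7139 |
| [67°, 80°] | 23° | 0.88 | 0.920 | 1.5871 | 1.6004 | 1.6268 |
| [80°, 90°] | 10° | 0.95 | 0.984 | 1.2688 | 1.4236 | 1.5455 |

In each row, $L\le B$ and $\max\{C,g(L)\}\le G(\psi_2)\le G(\psi)$. This proves (10), and with it Proposition 7 and Theorem 1. ∎

## 4. Optimal randomized routing: proof of Theorem 2

We turn the segment $st$ into a locally computable unit flow and follow that flow at random. The passage from a flow to a random path is standard; see [8].

For a point $x$ of the convex hull, let $\lambda_v(x)$ be its barycentric coordinate at the vertex $v$ in a triangle containing $x$. Set $\lambda_v(x)=0$ for all other vertices. This does not depend on the choice of triangle, and
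$$\sum_v\lambda_v(x)=1,\qquad \sum_v\lambda_v(x)\,v=x.$$

Cut $st$ at points $s=x_0,x_1,\dots,x_k=t$ into maximal pieces whose relative interiors each lie in one open triangle or one open edge. For the $i$-th piece, put $\Delta_v=\lambda_v(x_i)-\lambda_v(x_{i-1})$ and define
$$f_i(u,v)=\begin{cases}\min\{-\Delta_u,\Delta_v\}&\text{if }\Delta_u<0<\Delta_v,\\0&\text{otherwise.}\end{cases}$$

The numbers $\Delta_v$ sum to zero and are supported on the vertices of one triangle. So exactly one of them is positive or exactly one is negative. Consequently $f_i$ has net inflow $\Delta_v$ at each vertex $v$, and
$$\sum_{u,v}f_i(u,v)\,(v-u)=x_i-x_{i-1}.\tag{11}$$

The flow $f_i$ uses at most two directed edges. If it uses two, they lie in one triangle and share their tail or their head, so their vectors make an angle of at most $\alpha$. Projecting (11) onto the bisector of these vectors gives
$$\sum_{u,v}f_i(u,v)\,|uv|\le\frac{|x_{i-1}x_i|}{\cos(\alpha/2)}.$$
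This also holds when only one edge is used. Thus $f=\sum_if_i$ is a unit flow from $s$ to $t$ with
$$\sum_{u,v}f(u,v)\,|uv|\le\frac{|st|}{\cos(\alpha/2)}.\tag{12}$$

> **Algorithm.** At $p\ne t$, move to $v$ with probability $f(p,v)/F(p)$, where $F(p)=\sum_vf(p,v)$.

Only pieces lying in triangles or edges incident to $p$ contribute to $f(p,\cdot)$. So the rule is 1-local, given $s$ and $t$.

For $v\ne t$, flow conservation reads $F(v)=\mathbf 1_{v=s}+\sum_uf(u,v)$. In particular, $F(v)>0$ at every vertex $v\ne t$ that the walk can reach.

Let $N_j(v)$ be the expected number of visits to $v\neq t$ at times $0,\dots,j$. Then $N_0\le F$, and by induction
$$N_{j+1}(v)=\mathbf 1_{v=s}+\sum_{u\ne t,\ F(u)>0}N_j(u)\frac{f(u,v)}{F(u)}\le F(v).$$
So the expected number of steps is finite, and the walk reaches $t$ almost surely. Each directed edge $(u,v)$ is traversed at most $f(u,v)$ times in expectation. The length bound now follows from (12).

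If $\alpha\le90^\circ$, the vectors used in (11) have non-negative inner product with each other. Each therefore has positive inner product with $t-s$. Every step then advances strictly in that direction, so no vertex repeats and every run reaches $t$.

For optimality, take a rhombus with unit sides and angle $\alpha$ at the opposite corners $s$ and $t$. Add the diagonal joining the other two corners. All angles are at most $\alpha$, the graph distance from $s$ to $t$ is $2$, and $|st|=2\cos\frac\alpha2$. ∎

## 5. A deterministic lower bound: proof of Theorem 3

We extend the indistinguishability argument of [1] from one decision to two. Let
$$s=(5,-25),\quad a=(0,0),\quad b=(30,-20),\quad a'=(0,7),\quad b'=(30,0),\quad t=(33,17).$$
Start with the right triangles $sab$, $abb'$ and $ab'a'$. Note that the triangle $a'b't$ is acute. For $\{x,\bar x\}=\{a',b'\}$, build a triangulation $T_x$ as follows.

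1. Let $F$ be the foot of the perpendicular from $x$ to the segment $\bar xt$, and put $A=x+t-F$. Add the right triangle $x\bar xF$ and the rectangle $xFtA$, split by the diagonal $FA$.
2. Let $Z$ be the point for which $bZ$ is parallel to $\bar xt$ and $Zb'$ is perpendicular to $\bar xt$. Add the right triangle $bZb'$.
3. If $x=a'$, sweep the segments $b'F$ and $Ft$ by the vector $Z-b'$. If $x=b'$, sweep $b'A$ by that vector. Add the resulting rectangles, split by diagonals that avoid $b'$.

All triangles are right-angled, and their union is a convex hexagon. Its corners are $s,\,b,\,t+Z-b',\,A,\,a',\,a$ if $x=a'$, and $s,\,b,\,A+Z-b',\,t,\,a',\,a$ if $x=b'$. So each $T_x$ is a Gabriel triangulation.

The vectors $t-a'$ and $t-b'$ have inner product $269$ and determinant $531$. Hence
$$|xF|+|Ft|=|xA|+|At|=800/|\bar xt|.$$
This value exceeds $46.3$ for $x=a'$ and $23.2$ for $x=b'$. It is the distance from $x$ to $t$ in $T_x$, for the following reasons.

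- For $x=b'$, each other neighbour $v\in\{a,a',b,Z\}$ has $|xv|+|vt|>50$.
- For $x=a'$, the first vertex $v$ of a path outside $\{a,a'\}$ is one of $F,A,b',b,s$. The last three have $|xv|+|vt|>48$.

In both triangulations the neighbours of $s$ are $a,b$, and the neighbours of $a$ are $s,b,b',a'$. Reflection in the line $st$ exchanges $a$ and $b$. After reflecting the constructions if necessary, we may assume that the algorithm first moves to $a$.

While it stays in $\{s,a\}$, the algorithm cannot distinguish $T_{a'}$ from $T_{b'}$. Consider the first other vertex it visits. If that vertex is $b$, the route has length at least $|sa|+|ab|+|bt|>98$. If it is $x\in\{a',b'\}$, the route in $T_x$ has length greater than
$$\sqrt{650}+\min\{7+46.3,\ 30+23.2\}>78.695.$$
Since $|st|=\sqrt{2548}<50.4778$, the ratio exceeds $1.559$. ∎

## 6. Width 120° is optimal: proof of Theorem 4

Label the vertices $v_i$ in cyclic order, with indices modulo $3N$. Suppose that a plane graph on them is angle-monotone with width $\gamma<120^\circ-360^\circ/N$.

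Call an edge $v_jv_{j+\ell}$ *long* if $4\le\ell\le N$. We say that it *starts* at $v_j$ and *ends* at $v_{j+\ell}$.

**Claim.** For every $i$, a long edge starts at $v_i$ or a long edge ends at $v_{i+N}$.

Take a path of width $\gamma$ from $v_i$ to $v_{i+N}$. For each intermediate vertex $w$, the vectors $w-v_i$ and $v_{i+N}-w$ lie in the wedge of the path. If $w$ were on the longer arc between the endpoints, the inscribed angle at $w$ would be $60^\circ$, and these vectors would make an angle of $120^\circ$. So all vertices of the path lie on the shorter arc.

The first and last edges are therefore $v_iv_{i+\ell}$ and $v_{i+N-\ell'}v_{i+N}$, with $1\le\ell,\ell'\le N$. If $\ell,\ell'\le3$, their directions differ by
$$\Big(N-\frac{\ell+\ell'}2\Big)\frac{120^\circ}N\ge120^\circ-\frac{360^\circ}N>\gamma.$$
This proves the claim.

Choose a long edge with $\ell$ minimal, and relabel so that it is $v_0v_\ell$. By planarity, every edge at $v_1$, $v_2$ or $v_3$ has both ends in $\{v_0,\dots,v_\ell\}$. By minimality, none of these edges is long.

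Fix $i\in\{1,2,3\}$. The claim for $i$ shows that a long edge ends at $v_{i+N}$. The claim for $i+2N$ shows that a long edge starts at $v_{i+2N}$. The claim for $i+N$ now shows that one of $v_{i+N}$ and $v_{i+2N}$ is both the start of a long edge and the end of one.

By the pigeonhole principle, there are two such vertices $v_j,v_{j'}$ with $1\le j'-j\le2$. Take long edges $v_jv_{j+\ell_1}$ and $v_{j'-\ell_2}v_{j'}$. Then
$$j'-\ell_2<j<j'<j+\ell_1,$$
and these indices span less than $2N$. The two edges cross, a contradiction.

Letting $N\to\infty$ rules out every width below $120^\circ$. The half-$\theta_6$-graph achieves width $120^\circ$ on every point set [1, Theorem 1]. ∎

## 7. Faster recognition: proof of Theorem 5

As in [1], angle comparisons take unit time. We may assume that the graph is connected, so $m\ge n-1$. Replace each edge by two opposite arcs.

**Reduction to reachability.** Rotate a closed wedge of angle $\gamma$ through a full turn, and maintain the set of arcs whose vectors lie in it. Process simultaneous events one at a time, with insertions first. After sorting, this gives digraphs $D_1,\dots,D_k$ with $k=O(m)$. Each has all its arc vectors in a wedge of angle $\gamma$, so it is acyclic. Consecutive digraphs differ in at most one arc.

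For an arc $e$, let $D(e)$ be the digraph of the wedge whose clockwise side has the direction of $e$. Repeating terms of the sequence if necessary, assign a *pivot* vertex $u_i$ to each $D_i$ so that every pair $(D(e),\text{tail of }e)$ occurs. We still have $k=O(m)$.

A path of width $\gamma$ lies in $D(e)$, where $e$ is its most clockwise arc. So there is a path of width $\gamma$ from $s$ to $t$ if and only if, in some $D_i$, the vertex $s$ reaches $u_i$ and $u_i$ reaches $t$.

Let $R^+[i,v]$ record whether $u_i$ reaches $v$ in $D_i$, and let $R^-[i,v]$ record whether $v$ reaches $u_i$. The Boolean product $(R^-)^{\mathsf T}R^+$ gives the answer for all pairs, and takes time $O(mn^{\omega-1})$. By symmetry, it remains to compute $R^+$.

**Computing $R^+$.** We use divide and conquer over time, a standard technique for offline dynamic graphs [10]. We also use the fact that transitive closure on $j$ vertices takes time $O(j^\omega)$ [9].

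Split the indices into $O(m/n)$ blocks of length $n$, padding by repetition. For an interval $J$ within a block, let $E_J$ be the set of arcs common to all $D_i$ with $i\in J$. Let $V_J$ consist of the pivots of $J$ and the endpoints of the arcs that change within $J$. For a whole block, let $V_J$ instead contain all vertices. In both cases $|V_J|\le3|J|$.

Let $C_J$ be the reflexive reachability relation of $E_J$, restricted to $V_J$. For a whole block, compute it directly. Given $C_J$, we compute the submatrix $R^+[J,V_J]$ as follows. If $|J|=1$, it is a row of $C_J$. Otherwise, do the following for each half $I$ of $J$.

1. Add the arcs of $E_I\setminus E_J$ to $C_J$ and take the transitive closure $C'$. These arcs have both ends in $V_J$, so $C'$ is the reachability relation of $E_I$ restricted to $V_J$.
2. Restrict $C'$ to $V_I\subseteq V_J$ to obtain $C_I$, and compute $R^+[I,V_I]$ recursively.
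3. Compute $R^+[I,V_J]=R^+[I,V_I]\cdot C'[V_I,V_J]$. This is correct because, for $i\in I$, a path from $u_i$ in $D_i$ uses only arcs of $E_I$ after its last vertex in $V_I$.

The time for an interval of length $j$ satisfies $T(j)=2T(j/2)+O(j^\omega)$, so $T(j)=O(j^\omega)$. Summing over the blocks gives $O(mn^{\omega-1})$. ∎
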